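\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\Tc}{T_{\mathrm{BKT}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Critical temperature of the diluted XY model]{Kosterlitz--Thouless temperature and conductivity of the diluted planar XY model}
\author{Claude}
\date{Autonomous unpublished manuscript}

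\begin{abstract}
We study the classical XY model on the open sites of Bernoulli percolation on the triangular lattice. We prove that its Berezinskii--Kosterlitz--Thouless temperature lies between two constant multiples of the effective conductivity of the percolation network, uniformly down to the percolation threshold. As a step in the proof, we show that the XY model on any finite graph is ordered once the inverse temperature is large compared with the squared expected oscillation of the Gaussian free field on the associated metric graph.
\end{abstract}

\maketitle

\section{Introduction and results}

The planar XY model with randomly removed sites is a standard description of diluted easy-plane magnets and of granular superconducting films. Its stiffness at zero temperature is the electrical conductivity of the underlying random graph \cite{Ki}. Together with the Nelson--Kosterlitz relation \cite{NK}, this leads to the prediction that, at the percolation threshold, the Berezinskii--Kosterlitz--Thouless (BKT) temperature vanishes proportionally to the conductivity; see \cite{Co,ES,JL} for the physical theory. The positivity of this temperature throughout the supercritical phase was established only recently \cite{DG}. Here we prove the predicted proportionality, up to constants.

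\subsection{The model}
We identify the triangular lattice with $\bbZ^2$, two sites being adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. We write $|x|$ for the $\ell^\infty$ norm, $B(z,r)=\{x:|x-z|\le r\}$ and $\partial B(z,r)=\{x:|x-z|=r\}$. Let $\omega_p$ be site percolation with parameter $p$, viewed also as the subgraph induced by the open sites. The threshold is $p=1/2$. The \emph{effective conductivity} is given by the usual variational formula
\begin{equation}\label{sigma}
\sigma(p)=\inf_\chi\ \frac12\sum_{x\sim0}\bbE\Big[\omega_p(0)\,\omega_p(x)\big(x_1+\chi(\tau_x\omega_p)-\chi(\omega_p)\big)^2\Big],
\end{equation}
where $\tau_x$ is the shift and the approximate corrector $\chi$ ranges over functions of finitely many sites; see \cite{JKO}.

The XY model on a finite graph $H$ with couplings $J_e\ge0$ is the law on angles $\theta_x\in\bbR/2\pi\bbZ$ with density proportional to $\exp\sum_{e=xy}J_e\cos(\theta_x-\theta_y)$. Unless otherwise stated, $J_e=\beta$, the inverse temperature. Let $G_H(x,y)$ be the mean of $\cos(\theta_x-\theta_y)$. By Ginibre's inequality \cite{Gi} it is nonnegative and increasing in the couplings. Hence $G(x,y)=\lim_nG_{\omega_p\cap B(0,n)}(x,y)$ exists; we set it to zero if $x$ or $y$ is closed. Put
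\[
g(n)=g_{p,\beta}(n)=\sup_{|x|\ge n}\bbE\, G(0,x).
\]

\subsection{The critical temperature}
\begin{definition}
Let $\beta_c(p)$ be the supremum of those $\beta$ for which $g(n)$ decays exponentially. The \emph{BKT temperature} is $\Tc(p)=1/\beta_c(p)$.
\end{definition}

Below this temperature the decay is algebraic: $g(n)\ge cn^{-2}$ by Lemma \ref{dich}, while a power law upper bound always holds \cite{MS}. Our main result is the following.

\begin{theorem}\label{main}
There are constants $0<c<C<\infty$ such that, for all $p\in(1/2,1]$,
\[
c\,\sigma(p)\le \Tc(p)\le C\,\sigma(p).
\]
\end{theorem}

The proof also shows that both quantities are of the order of the inverse resistance of a critical cluster whose diameter is the correlation length; see \eqref{chain}.

One ingredient holds on every graph. Given a finite connected graph $H$, let $\widetilde H$ be the metric graph obtained by turning each edge into a unit interval. Let $\varphi$ be the Gaussian free field on $\widetilde H$, that is, the discrete free field pinned at a vertex and interpolated by independent Brownian bridges. Set $M(H)=E[\sup\varphi-\inf\varphi]$.

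\begin{theorem}\label{finite}
There is a universal constant $C$ such that, for every finite connected graph $H$, all vertices $x,y$ and all $\beta>0$,
\[
G_H(x,y)\ge 1-C\,M(H)/\sqrt\beta .
\]
\end{theorem}

\subsection{Background and discussion}
For the pure model, the algebraic phase was constructed by Fr\"ohlich and Spencer \cite{FS}; see \cite{EL} for a recent proof. Dario and Garban \cite{DG} showed, on the square lattice, that it survives any supercritical dilution. Further comparison inequalities for the disordered model are in \cite{Pei}. To our knowledge, the order of $\Tc(p)$ near the threshold has not been determined in the literature. It is also hard to access numerically; in \cite{BFHP}, for instance, the behavior $(p-p_c)^{5/36}$ is suggested but could not be tested. For our model this is ruled out by \eqref{chain} and the resistance bounds recalled in \cite{DMMY}.

The upper bound in Theorem \ref{main} is a spin wave estimate, and the difficulty lies in the lower bound. No such bound holds for general planar graphs. If each edge of a lattice is replaced by $k$ disjoint paths of length $k$, then the conductivity does not change, whereas the critical temperature tends to zero with $1/k$. Indeed, parallel paths reinforce each other only if no vortices lie between them. One can avoid this issue by keeping a single open path between neighboring boxes, but then $\beta$ has to exceed the length of that path. To reach the resistance we must use the loops of the near-critical cluster, and control vortices in faces of all sizes.

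Following Garban and Spencer \cite{GS}, who build on \cite{AMMSS}, we bound correlations from below by the performance of an estimator in a statistical problem. We construct the estimator in two stages. Up to the correlation length, all vortices are identified at once by a closest vector rule. Its success follows from a comparison with the free field, which is the main new idea and yields Theorem \ref{finite}. Beyond the correlation length, bad boxes are treated as sparse noise, and the remaining vortices are removed scale by scale. This second stage is akin to the multiscale analysis of \cite{FS} and to the renormalization decoders of \cite{BH}.

Our input on critical resistances is the convergence theorem in the preprint of \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY}, which is the reason for working on the triangular lattice. To relate it to $\sigma(p)$, we show that the sites opened between $1/2$ and $p$ raise conductances by at most a constant factor. For this we surround each such site by a box of suitable random radius and merge overlapping boxes into holes, as is done for the defects of a point process in \cite{CFP}. The size of the holes is bounded by a recursion due to Gou\'er\'e \cite{Go}.

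\subsection{Outline of the paper}
Section \ref{env} contains the percolation input and its first consequences. In Section \ref{corr} we prove the upper bound on $\Tc$ and reduce Theorem \ref{main} to two estimates. The first is proved in Section \ref{window}. Sections \ref{decode} and \ref{vortices} construct the two stages of the estimator, and Section \ref{low} combines them to prove the second estimate. Two bounds on pivotal sites are deferred to the appendix. The constants $c,C$ may change from line to line, and do not depend on $p$, $\beta$ or the scales.

\section{The random environment}\label{env}

\subsection{Conductances and resistances}
In this section and in Section \ref{window}, the scales $r,n$ are powers of two. We write $\cE(f)$ for the sum of $|\nabla f(e)|^2$ over open edges, and $\|\cdot\|$ for the $\ell^2$ norm on edges. For random variables, $\|\cdot\|_s$ is the $L^s$ norm.

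Let $\cC_p(z,r)$ be the effective conductance in $\omega_p$ between $B(z,r)$ and $\partial B(z,2r)$. It depends only on the sites $x$ with $r\le|x-z|\le2r$, and it is bounded by a constant. Let $\psi_{z,r}:\bbZ^2\to[0,1]$ be a minimizing potential, chosen covariantly. It equals $1$ on $B(z,r)$ and $0$ where $|x-z|\ge2r$. A nonnegative function $\rho$ on edges is \emph{admissible} for this annulus if every open crossing has $\rho$-length at least one. Using the $\rho$-distance as a test function gives $\cC_p(z,r)\le\|\rho\|^2$. Equality holds for $\rho_{z,r}=|\nabla\psi_{z,r}|$, restricted to open edges.

Write $\omega=\omega_{1/2}$ and $\cC=\cC_{1/2}$. For $B=B(z,r)$, let $R_B$ be the effective resistance in $\omega\cap B$. A cluster of $\omega\cap B$ is \emph{large} if its diameter is at least $r/2$. We set
\[
S(B)=S(z,r)=\sum_{\cK\text{ large}}\ \max_{x,y\in\cK}\sqrt{R_B(x,y)} .
\]

Fix $B=B(0,n)$. For $2\le r\le n/2$, let $\cB_r$ be the family of boxes $B(z,r)\subset B$ with $z\in\frac r2\bbZ^2$. For each $x\in B$ choose $B_r(x)\in\cB_r$ containing $B(x,r/2)\cap B$. If the cluster of $x$ in $B$ has diameter at least $r$, then its cluster in $B_r(x)$ is large and contains all open edges of $B$ at $x$. Suppose that a family $\mathcal F$ contains, for every $x\in B$, one of the boxes $B_r(x)$. Two points of a large cluster of $B$ are then joined by a chain of distinct, successively intersecting large clusters of boxes in $\mathcal F$. Since $\sqrt{R_B}$ is a metric, Rayleigh monotonicity gives
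\begin{equation}\label{subadd}
S(B)\le\sum_{B'\in\mathcal F}S(B').
\end{equation}

\subsection{Known results}
We realize $\omega_p$ as $\omega\cup X$, where $X$ is an independent Bernoulli set of density $2p-1$. The sites of $\omega_p\setminus\omega$ are called \emph{added}. Let $\pi(r,n)$ be the probability that $\omega$ has four alternating arms from $\partial B(0,r)$ to $\partial B(0,n)$. Let $\pi(n)$ be the same probability for arms starting at neighbors of the origin. Let $L=L(p)$ be the least power of two with $(2p-1)L^2\pi(L)\ge1$. By Kesten's relation \cite{Ke,No}, it is comparable to the correlation length. We use the following facts.

\begin{enumerate}[(P1)]
\item (RSW theory; see \cite{No}.) In $\omega$, annuli of fixed aspect ratio are crossed with probability bounded below. An open arm from distance $r$ to distance $n$ has probability at most $C(r/n)^\alpha$, for some $\alpha>0$. For each $\delta>0$, the expected number of open or closed clusters of $B(0,n)$ with diameter at least $\delta n$ is bounded.

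\item (Arm exponents \cite{SW,No}.) For $r\le n$ one has $\pi(r,n)\asymp\pi(n)/\pi(r)\ge c(r/n)^{1.26}$. A closed arm from distance $r$ to distance $n$ within a half plane has probability at most $C(r/n)^{0.3}$. In particular,
\begin{equation}\label{small}
(2p-1)r^2\pi(r)\le C(r/L)^{2/3},\qquad r\le L .
\end{equation}

\item (Near-critical theory.) For $r\le n\le KL$, the probability that \emph{some} $\omega'$ with $\omega\subset\omega'\subset\omega_p$ has four alternating arms from distance $r$ to distance $n$ is at most $C_K\pi(r,n)$ \cite[Section 4]{GPS}. A parallelogram of fixed shape and size $KL$ is crossed by $\omega_p$ with probability tending to one as $K\to\infty$, uniformly in $p>1/2$ \cite{Ke,No}.

\item (\cite[Theorem 1.1]{DMMY}.) There are numbers $q_n>0$ with the following property. For each $k$, take the cluster of $B(0,n)$, open or closed, with the $k$-th largest diameter. Equip it with its resistance metric divided by $q_n$ and with the map $x\mapsto x/n$. It converges in law, in the Gromov--Hausdorff topology for compact metric spaces carrying a continuous map to the plane.
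\end{enumerate}

We need (P4) only through the following consequence. Fix $\delta,\e>0$, let $B=B(0,n)$, and consider the open clusters of $B$ with diameter at least $\delta n$. By (P1) and (P4), the following are tight in $n$:
\begin{itemize}
\item their resistance diameters divided by $q_n$;
\item the number of $R_B$-balls of radius $\e q_n$ needed to cover them;
\item the ratio $q_n/\min\{R_B(x,y):|x-y|\ge\delta n\}$.
\end{itemize}
The last item expresses the continuity of the limiting map.

\subsection{Some moment estimates}

\begin{lemma}\label{tight}
The variables $S(0,n)/\sqrt{q_n}$ are tight. For fixed $0<a<b\le1$, so is $q_n$ times the conductance in $\omega$ between $B(0,an)$ and $\{|x|\ge bn\}$. Moreover $q_{2n}\asymp q_n$ and $\bbE\,\cC(0,n)\ge c/q_n$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second we use a standard covering argument. Consider a cluster of $B=B(0,n)$ meeting both sets, and let $d$ be the $R_B$-distance between its two traces on them. Cover the traces by at most $N$ balls of radius $d/16$ each, with centers $x_i$ in the first trace and $y_j$ in the second. Let $f_{ij}$ be the potential equal to $1$ at $x_i$ and $0$ at $y_j$. Its energy is at most $1/d$, so on each ball it stays within $1/4$ of its value at the center. Thus $\max_i\min_jf_{ij}$ is at least $3/4$ on the first trace and at most $1/4$ on the second, and it has energy at most $N^2/d$. The cluster therefore contributes at most $4N^2/d$ to the conductance. The number of clusters, $N$ and $q_n/d$ are all tight.

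With probability bounded below we have $S(0,2n)\ge c\sqrt{q_{2n}}$. Comparing with \eqref{subadd} for boxes of radius $n$ gives $q_{2n}\le Cq_n$. Also with probability bounded below, an open path joins $B(0,n/2)$ to $\partial B(0,2n)$, and then $\cC(0,n/2)\,S(0,2n)^2\ge1$. This gives both $q_n\le Cq_{2n}$ and the last claim.
\end{proof}

\begin{lemma}\label{boost}
There is $\delta_0>0$ such that the following holds for all $p$, $n$ and $A\ge1$. If $\bbP(\cC_p(0,r)>A/q_r)\le\delta_0$ for all $r\le n$, then $\|\cC_p(0,r)\|_s\le C_sA/q_r$ for all $r\le n$ and $s\ge1$.
\end{lemma}

\begin{proof}
Call $z\in r\bbZ^2\cap B(0,16r)$ bad if $\cC_p(z,r)>t$. Suppose that any two bad points are within distance $4r$. A crossing from $B(0,8r)$ to $\partial B(0,16r)$ has diameter at least $8r$, so it crosses the annulus of some point $z$ that is not bad. The sum of $\rho_{z,r}$ over such points is therefore admissible. By independence,
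\[
\bbP(\cC_p(0,8r)>C_1t)\le C_1\,\bbP(\cC_p(0,r)>t)^2 .
\]
Take $\delta_0=1/(2C_1)$ and iterate from the scale $8^{-j}r$. Since $q_{2r}\asymp q_r$, we obtain
\[
\bbP\big(\cC_p(0,r)>C^jA/q_r\big)\le2^{-2^j}\qquad\text{if }8^j\le r .
\]
If $8^j>r$ and $C$ is large, this probability is zero, because $\cC_p$ is bounded.
\end{proof}

\begin{lemma}\label{growth}
For $r\le n$ one has $q_r\le C(r/n)^\alpha q_n$.
\end{lemma}

\begin{proof}
The last two lemmas give $\bbE\,\cC(0,n)\asymp1/q_n$. We may assume $r\le n/16$. For $z\in r\bbZ^2\cap B(0,2n)$, let $I_z$ be the indicator of an open arm from $\partial B(z,3r)$ to $\partial B(z,n/4)$. It is independent of $\cC(z,r)$. A crossing from $B(0,n)$ to $\partial B(0,2n)$ meets at least $cn/r$ of the boxes $B(z,r)$, and $I_z=1$ for each of them. Hence $C(r/n)\sum_zI_z\rho_{z,r}$ is admissible. By (P1), $\bbE\,\cC(0,n)\le C(r/n)^\alpha\,\bbE\,\cC(0,r)$.
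\end{proof}

\begin{lemma}\label{Smom}
For every $s\ge1$, $\|S(0,n)\|_s\le C_s\sqrt{q_n}$.
\end{lemma}

\begin{proof}
Put $Y_n=S(0,n)/\sqrt{q_n}$. Given $t\ge1$, call $B'\in\cB_r$ bad if $S(B')>t(r/n)^{\alpha/4}\sqrt{q_n}$. Suppose that no scale has two disjoint bad boxes. For each $x$ take the largest $B_r(x)$ that is not bad, or $B_2(x)$ if there is none. At most $C$ boxes of each scale are taken, because a point using the scale $r<n/2$ lies in a bad box of scale $2r$. Then \eqref{subadd} gives $Y_n\le C_2t$. With Lemma \ref{growth}, this shows
\[
\bbP(Y_n>C_2t)\le C\sum_{2\le r\le n/2}(n/r)^4\,\bbP\big(Y_r>ct(n/r)^{\alpha/4}\big)^2 .
\]
Fix $s>8/\alpha$, and assume that $\bbP(Y_r>t)\le(A/t)^s$ for all $t>0$ and all $2\le r<n$. Then $\bbP(Y_n>t)\le C_s'(A/t)^{2s}$ for $t\ge C_2$, where $C_s'\ge1$ does not depend on $A$. By tightness we can choose $A\ge C_2$ such that $Y_2\le A$ and $\sup_n\bbP(Y_n>A)\le1/C_s'$. The bound $\bbP(Y_n>t)\le(A/t)^s$ then follows from the recursion when $(t/A)^s\ge C_s'$, and from the choice of $A$ otherwise. By induction it holds for all $n$, and $s$ is arbitrarily large.
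\end{proof}

\begin{lemma}\label{gff}
For each $\e>0$ there is $C_\e$ such that the following holds with probability at least $1-\e$. For every cluster $\cK$ of $\omega\cap B(0,n)$ and every finite connected graph $H\supset\cK$, the free field on $H$ has expected oscillation at most $C_\e\sqrt{q_n}$ on the vertices of $\cK$.
\end{lemma}

\begin{proof}
By Lemmas \ref{growth} and \ref{Smom}, $\bbE\max_{\cB_r}S\le C(r/n)^{\alpha/3}\sqrt{q_n}$. By (P1) and Markov's inequality, the following two bounds therefore hold for all $r$, with probability at least $1-C/t$. First,
\[
\max_{\cB_r}S\le d_r:=t(r/n)^{\alpha/4}\sqrt{q_n}.
\]
Second, the boxes of $\cB_r$ have at most $t(n/r)^3$ large clusters in total.

Clusters of diameter less than two are harmless. Otherwise, let $r_*\le n/2$ be the largest scale not exceeding the diameter of $\cK$. For each $r\le r_*$, the cluster $\cK$ is covered by at most $t(n/r)^3$ sets of $\sqrt{R_B}$-diameter at most $d_r$. As in \eqref{subadd}, its own $\sqrt{R_B}$-diameter is at most $Cd_{r_*}$. The canonical metric of the field is at most $\sqrt{R_B}$, and $|\cK|\le Cn^2$. Dudley's entropy bound \cite{LT} now bounds the expected oscillation by $C\sum_rd_r\sqrt{\log(t(n/r)^3)}\le C_t\sqrt{q_n}$.
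\end{proof}

\section{The corrector and the upper bound}\label{corr}

\subsection{Conductivity and annuli}
\begin{lemma}\label{annuli}
For all $p$,
\[
c\limsup_{n\to\infty}\bbE\,\cC_p(0,n)\le\sigma(p)\le C\inf_n\bbE\,\cC_p(0,n).
\]
\end{lemma}

\begin{proof}
Take $\chi$ within $\e$ of the infimum in \eqref{sigma}. Let $F_1(x)=x_1+\chi(\tau_x\omega_p)$, and let $F_2$ be its analogue under the exchange of the coordinates. The function $\max(|F_1|,|F_2|)/n$ is at most $1+o(1)$ on $B(0,n)$ and at least $2-o(1)$ on $\partial B(0,2n)$. Its expected energy in $B(0,2n)$ is at most $C(\sigma(p)+\e)$. This proves the first inequality.

For the second, given $u\in\bbZ^2/n\bbZ^2$, put $F^u=\sum_zz_1\psi_{z,n}/\sum_z\psi_{z,n}$, with both sums over $z\in u+n\bbZ^2$. The denominator is at least one, and $|\nabla F^u|^2\le Cn^2\sum_z|\nabla\psi_{z,n}|^2$. The average of $F^u(x)$ over $u$ has the form $x_1+\chi(\tau_x\omega_p)$ with $\chi$ local. Insert this $\chi$ in \eqref{sigma} and use Jensen's inequality.
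\end{proof}

\subsection{Exponential decay}
We use the Lieb--Rivasseau inequality \cite{Li,Ri}; see also \cite{EL}. Let $B$ be a set of vertices of $H$, and let $\partial B\subset B$ contain all those with a neighbor outside $B$. Then, for $x\in B$ and $y\notin B$,
\begin{equation}\label{LR}
G_H(x,y)\le\sum_{z\in\partial B}G_{H\cap B}(x,z)\,G_H(z,y).
\end{equation}

\begin{lemma}\label{dich}
If $576\,n^2g(n)<1$ for some integer $n\ge1$, then $g$ decays exponentially.
\end{lemma}

\begin{proof}
For $|x|\ge2n+1$, apply \eqref{LR} in the disjoint boxes $B(0,n)$ and $B(x,n)$. Independence gives $g(2n+1)\le(8n\,g(n))^2$. Thus $u(n)=576\,n^2g(n)$ satisfies $u(2n+1)\le u(n)^2$. Since $g$ is nonincreasing, the claim follows by iteration.
\end{proof}

\begin{proposition}\label{high}
For all $p$, $\Tc(p)\le C\sigma(p)$.
\end{proposition}

\begin{proof}
The complex translation of \cite{MS} gives, for every finitely supported $a:\bbZ^2\to\bbR$,
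\[
G(0,x)\le\exp\Big\{a(x)-a(0)+\beta\sum_{e\text{ open}}\big(\cosh\nabla a(e)-1\big)\Big\}.
\]
Let $a$ be $7$ times a sum of some of the functions $\psi_{0,4^k}$ with $2\cdot4^k\le|x|$. Their gradients have disjoint supports. Optimizing over the set of indices, we get
\[
G(0,x)\le\prod_k\min\big\{1,\exp\big(-7+\beta e^7\cC_p(0,4^k)\big)\big\}.
\]
The factors are independent, and the $k$-th has mean at most $e^{-6}+\beta e^7\,\bbE\,\cC_p(0,4^k)$. If $\beta\sigma(p)$ is below a small constant, Lemma \ref{annuli} shows that this mean is at most $4^{-3}$ for all large $k$. Then $g(n)=O(n^{-3})$, and Lemma \ref{dich} applies.
\end{proof}

\subsection{Two estimates and the proof of Theorem \ref{main}}
The remaining sections establish the following bounds, for $p>1/2$ close enough to $1/2$.

\begin{proposition}\label{stab}
$\sigma(p)\le C/q_{L(p)}$.
\end{proposition}

\begin{proposition}\label{lowT}
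$\beta_c(p)\le Cq_{L(p)}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
For $p$ in some interval $(1/2,p_0]$, the three propositions give $\Tc(p)\le C\sigma(p)\le C'/q_{L(p)}\le C''\Tc(p)$. Hence
\begin{equation}\label{chain}
\Tc(p)\asymp\sigma(p)\asymp1/q_{L(p)} .
\end{equation}
Both $\Tc$ and $\sigma$ are nondecreasing in $p$ and finite at $p=1$. On $[p_0,1]$ they are therefore bounded away from zero and infinity.
\end{proof}

\section{Conductances in the critical window}\label{window}

\subsection{Holes}
Let $\cW_v(r)$ be the event that some $\omega'$ with $\omega\subset\omega'\subset\omega_p$ has four alternating arms from the neighbors of $v$ to $\partial B(v,r)$. It does not depend on the state of $v$. For an added site $v$, let $r_v\le\infty$ be the least scale $r\ge2$ at which $\cW_v(r)$ fails. A union of boxes $B(v,r_v)$ is called connected if the intersection graph of these boxes is connected.

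Let $E(z,r)$ be the event that some connected union of boxes $B(v,r_v)$, with $v$ added and $r_v\le r$, meets $B(z,r)$ and has diameter at least $r$. By adding boxes one at a time, we may take this union to have diameter at most $3r$. Thus $E(z,r)$ depends only on the sites of $B(z,4r)$.

\begin{lemma}\label{holes}
For every integer $s\ge1$ there are $C_s,\delta_s>0$ such that
\[
b(r):=\big\|\bbP(E(z,r)\mid\omega)\big\|_s\le C_s(r/L)^{2/3},\qquad r\le\delta_sL .
\]
\end{lemma}

\begin{proof}
If $E(0,16r)$ occurs, there are two possibilities. The first is that $\cW_v(r)$ holds for some added $v\in B(0,64r)$. Given $\omega$, this has probability at most $(2p-1)\sum_v\bbP(\cW_v(r)\mid\omega)$. By Jensen's inequality, Lemma \ref{pivmom} and \eqref{small}, this quantity has $L^s$ norm at most $C_s(r/L)^{2/3}$.

The second possibility is that $E(z,r)\cap E(z',r)$ occurs for some $z,z'\in r\bbZ^2\cap B(0,65r)$ with $|z-z'|>8r$. These two events depend on disjoint sets of sites. Therefore
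\[
b(16r)\le C\,b(r)^2+C_s(r/L)^{2/3}.
\]
For $r\le16$ we have $b(r)\le C(2p-1)\le CL^{-2/3}$. The claim follows by induction if $\delta_s$ is small.
\end{proof}

Fix $n$ with $2^{10}\le n\le\delta_1L$. The \emph{holes} are the maximal connected unions of boxes $B(v,r_v)$, where $v$ ranges over the added sites of $B(0,4n)$. Let $\mathcal G$ be the event that all holes have diameter less than $n/64$. By (P3), \eqref{small} and Lemma \ref{holes} at the scale $n/64$,
\begin{equation}\label{G}
\bbP(\mathcal G^c)\le C(n/L)^{2/3}.
\end{equation}

\begin{lemma}\label{shadow}
Assume $\mathcal G$, and let $\gamma\subset B(0,2n)$ be a self-avoiding path in $\omega_p$ from $B(0,n)$ to $\partial B(0,2n)$. Then $\omega$ contains a path $\gamma'$ from $B(0,5n/4)$ to $\{|x|\ge7n/4\}$ such that every edge of $\gamma'$ either belongs to $\gamma$ or lies in a hole met by $\gamma$.
\end{lemma}

\begin{proof}
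Close the added sites of $B(0,4n)$ one at a time. Whenever the site $v$ being closed lies on the current path, modify the path as follows.

Suppose first that both halves of the path reach $\partial B(v,r_v)$. Then the two neighbors of $v$ on the path are joined by an open path in $B(v,r_v)\setminus\{v\}$, since otherwise the current configuration would realize $\cW_v(r_v)$. Insert this detour and erase loops. If instead one half stays in $B(v,r_v)$, delete that half together with $v$.

By induction, each such $v$ belongs to a hole met by $\gamma$, and the modification takes place inside that hole. An endpoint moves only within the hole containing its initial position, hence by less than $n/64$.
\end{proof}

\subsection{Proof of Proposition \ref{stab}}
We show by induction on $n$ that, for suitable constants $A$ and $\delta$,
\begin{equation}\label{ind}
\bbP(\cC_p(0,n)>A/q_n)\le\delta_0,\qquad n\le\delta L .
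\end{equation}
The proposition then follows from Lemmas \ref{boost} and \ref{annuli}, since $q_{2n}\asymp q_n$.

Let $f$ be the potential of least energy in the critical configuration $\omega$ that equals $1$ on $B(0,5n/4)$ and $0$ on $\{|x|\ge7n/4\}$. Its gradient and its energy are taken on the edges of $\omega$ only. By Lemma \ref{tight} we can fix $A$ so large that $\bbP(4\cE(f)>A/q_n)\le\delta_0/2$ for all $n\ge2^{10}$, and that \eqref{ind} is trivial for smaller $n$.

Assume \eqref{ind} at all scales below $n$. For $r\le n/128$ and $z\in r\bbZ^2\cap B(0,3n)$, let $\cE_{z,r}$ be the energy of $f$ in $B(z,8r)$, and set
\[
a_{z,r}=\sum_{\cK}\osc_{\cK}f\le S(z,8r)\sqrt{\cE_{z,r}},
\]
where the sum is over the large clusters of $\omega\cap B(z,8r)$. We claim that on $\mathcal G$ the function
\[
\rho=|\nabla f|+\sum_{z,r}\mathbf 1_{E(z,r)}\,a_{z,r}\,\rho_{z,4r}
\]
is admissible for $\cC_p(0,n)$. Here $\rho_{z,4r}$ refers to $\omega_p$.

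Take $\gamma,\gamma'$ as in Lemma \ref{shadow}. The intervals spanned by $f$ on the edges of $\gamma'$ cover $[0,1]$. Consider a hole met by $\gamma$, with diameter in $[r,2r)$. It lies in a box $B(z,4r)$ for which $E(z,r)$ holds. Every edge of $\gamma'$ in this box belongs to a large cluster of $B(z,8r)$, so the intervals of these edges cover a set of length at most $a_{z,r}$. On the other hand, $\gamma$ has $\rho_{z,4r}$-length at least one. The other edges of $\gamma'$ belong to $\gamma$ and are accounted for by $|\nabla f|$. This proves the claim.

For fixed $r$, the supports of the functions $\rho_{z,4r}$ have bounded overlap. Hence, on $\mathcal G$,
\begin{equation}\label{mult}
\sqrt{\cC_p(0,n)}\le\sqrt{\cE(f)}\Big(1+C\sum_rV_r\Big),
\end{equation}
where, with $w_z=\cE_{z,r}/\cE(f)$ and $0/0=0$,
\[
V_r=\max_zS(z,8r)\cdot\max_z\sqrt{\cC_p(z,4r)}\cdot\Big(\sum_zw_z\mathbf 1_{E(z,r)}\Big)^{1/2}.
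\]
The weights $w_z$ are functions of $\omega$ and have bounded sum. So the last sum has mean at most $C\,\bbE\max_z\bbP(E(z,r)\mid\omega)$. Each maximum runs over at most $C(n/r)^2$ points, and we bound it by the corresponding $\ell^s$ norm, with $s=24$. We use H\"older's inequality, Lemmas \ref{Smom} and \ref{holes}, and Lemma \ref{boost} with the induction hypothesis. The result is
\[
\bbE V_r\le C(n/r)^{4/s}\sqrt{q_r}\,\sqrt{A/q_r}\,(r/L)^{1/3}\le C\sqrt A\,\delta^{1/3}(r/n)^{1/6}.
\]
Now choose $\delta$ small, depending on $A$ but not on $n$. By \eqref{G} and Markov's inequality, with probability at least $1-\delta_0/2$ the event $\mathcal G$ holds and the bracket in \eqref{mult} is at most $2$. This proves \eqref{ind}. \qed

\section{Order on a finite graph}\label{decode}

\subsection{Estimators}
A \emph{form} is an antisymmetric function on oriented edges. We write $\langle\cdot,\cdot\rangle$ for the $\ell^2$ scalar product, with each edge counted once. A path is identified with the unit flow along it. The \emph{holonomies} of a form $\xi$ are the numbers $\langle\xi,\gamma\rangle$ modulo $1$, where $\gamma$ ranges over closed paths.

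Given couplings $J$, the \emph{noise} is the random form $\xi$ with independent values in $[-\frac12,\frac12]$, where $\xi_e$ has density proportional to $\exp(J_e\cos2\pi t)$. The next lemma is the principle used in \cite{GS}. Loops, multiple edges and zero couplings are allowed.

\begin{lemma}\label{nishi}
Let $H$ be finite and connected, and let $\gamma$ be a path from $x$ to $y$. Let $F$ be a function of the holonomies of $\xi$ and of independent randomness. Then
\[
G_H(x,y)\ge E\cos2\pi\big(\langle\xi,\gamma\rangle-F\big).
\]
\end{lemma}

\begin{proof}
Two forms have the same holonomies exactly when they differ by a gradient modulo $1$. Condition on the holonomies and fix a representative $\xi^0$. Then $\xi$ is distributed, modulo $1$, as $\xi^0+\nabla\theta/2\pi$, where $\theta$ has density proportional to $\exp\sum_eJ_e\cos(\nabla\theta(e)+2\pi\xi^0_e)$. The inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP} states that, under any such law and for any constant $\kappa$, the mean of $\cos(\theta_y-\theta_x-\kappa)$ is at most $G_H(x,y)$.
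\end{proof}

\subsection{The closest vector rule}
Now let $J_e=\beta$. Let $\Pi$ be the orthogonal projection onto divergence-free forms, and let $\Lambda$ be the image under $\Pi$ of the integer forms. It is a lattice, since $\Pi$ has rational entries. The holonomies of $\xi$ determine the coset $\Pi\xi+\Lambda$. Let $\hat\xi$ be the shortest vector in this coset. It is almost surely unique, and it is an odd function of $\xi$.

\begin{lemma}\label{SF}
If $\mathbf g$ is a standard Gaussian form and $\Lambda\ne\{0\}$, then
\[
E\sup_{h\in\Lambda\setminus\{0\}}\frac{\langle \mathbf g,h\rangle}{\|h\|^2}\le4\sqrt2\,\pi\,M(H).
\]
\end{lemma}

\begin{proof}
Each $h\in\Lambda$ differs from an integer form by a gradient. Hence there is a continuous map $u_h:\widetilde H\to\bbR/2\pi\bbZ$ with constant slope $2\pi h_e$ along each edge $e$. Below, integrals are over $\widetilde H$. Let $\varphi_1,\varphi_2$ be independent free fields, and define
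\[
Z_h=2\pi\int(\varphi_1\cos u_h+\varphi_2\sin u_h)\,h^2 .
\]
Let $f$ be $\cos u_h$ or $\sin u_h$. On the edges, $f''=-4\pi^2h^2f$. At each vertex the outward derivatives of $f$ sum to zero, because $h$ is divergence-free. For functions $f_1,f_2$ satisfying this vertex condition, the covariance of $\int\varphi f_1''$ and $\int\varphi f_2''$ is $\int f_1'f_2'$. It follows that, for $h,k\in\Lambda$ and $w=u_h-u_k$,
\[
EZ_hZ_k=\int hk\cos w,\qquad EZ_h^2=\|h\|^2 .
\]
The form $h-k$ is orthogonal to the gradient of $\sin w$, which means that $\int(h-k)^2\cos w=0$. Using this identity twice, we find
\[
E(Z_h-Z_k)^2=\int(h^2+k^2)(1-\cos w)\ge\frac12\int(h-k)^2(1-\cos w)=\frac12\|h-k\|^2 .
\]
In any Hilbert space, the inversion $v\mapsto v/\|v\|^2$ divides the distance between $v$ and $v'$ by $\|v\|\|v'\|$. Since $Z_h$ and $h$ have the same norm,
\[
E\Big(\frac{Z_h}{\|h\|^2}-\frac{Z_k}{\|k\|^2}\Big)^2\ge\frac12\Big\|\frac h{\|h\|^2}-\frac k{\|k\|^2}\Big\|^2 .
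\]
By the Sudakov--Fernique inequality, the expectation in the statement is at most $\sqrt2\,E\sup_hZ_h/\|h\|^2$. Finally, the definition of $Z_h$ gives $Z_h\le2\pi\|h\|^2(\sup|\varphi_1|+\sup|\varphi_2|)$.
\end{proof}

\begin{proposition}\label{local}
For every path $\gamma$ in $H$,
\[
E\min\big\{1,|\langle\xi-\hat\xi,\gamma\rangle|\big\}\le CM(H)/\sqrt\beta .
\]
\end{proposition}

\begin{proof}
The variables $\xi_e$ are independent and symmetric, with $P(|\xi_e|>t)\le Ce^{-c\beta t^2}$. By the contraction principle \cite[Lemma 4.6]{LT}, the mean of any seminorm of $\xi$ is at most $C/\sqrt\beta$ times the mean of the same seminorm of $\mathbf g$. If $\hat\xi\ne\Pi\xi$, then $\langle\xi,h\rangle\ge\|h\|^2/2$ for some $h\in\Lambda\setminus\{0\}$. By Lemma \ref{SF}, this has probability at most $CM(H)/\sqrt\beta$.

If $\hat\xi=\Pi\xi$, then $\langle\xi-\hat\xi,\gamma\rangle=\langle\xi,\gamma-\Pi\gamma\rangle$. Here $\gamma-\Pi\gamma$ is the unit current between the endpoints $x,y$ of $\gamma$. Its energy equals $E(\varphi(x)-\varphi(y))^2\le\frac\pi2M(H)^2$. So $\langle\xi,\gamma-\Pi\gamma\rangle$ has variance at most $CM(H)^2/\beta$.
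\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Apply Lemma \ref{nishi} with $F=\langle\hat\xi,\gamma\rangle$, and then Proposition \ref{local}.
\end{proof}

\section{Removal of vortices}\label{vortices}

In this section $\bbZ^2$ is the square lattice. For a form $\zeta$ and a face $x$, let $\curl\zeta(x)$ be the sum of $\zeta$ around $x$. We identify faces with their centers. The adjoint of $\curl$ is denoted by $\nabla^\perp$. Given $N$, let $a=0$ and $b=(4N,0)$, and let $\gamma$ be the straight path from $a$ to $b$.

\begin{proposition}\label{multi}
There are $\e_0>0$ and $N_0$ such that the following holds for $N\ge N_0$. Let $\zeta$ be a random form with values in $[-\frac12,\frac12]$. Assume that:
\begin{enumerate}[(i)]
\item $\zeta$ and $-\zeta$ have the same law, and almost surely $\curl\zeta$ takes no value in $\frac12+\bbZ$;
\item the restrictions of $\zeta$ to two sets at distance more than $10$ are independent;
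\item $P(|\zeta_e|>\e_0)\le\e_0$ for every edge $e$;
\item $\zeta$ vanishes on the edges of $B(a,N)$ and $B(b,N)$.
\end{enumerate}
Then there is a function $F$ of the values modulo $1$ of $\curl\zeta$ in $B(0,7N)$ such that
\[
E\cos2\pi\big(\langle\zeta,\gamma\rangle-F\big)\ge1/2 .
\]
\end{proposition}

We use the scales $r_{k+1}=100\,r_k^{1.3}$. The constants $c,C$ below do not depend on $k$, $r_0$ or $\e_0$. We first choose $r_0$ large and then $\e_0$ small.

\subsection{The construction}
We define real functions $Q_k$ and integer functions $m_k$ on faces, and integer forms $\nu_k$, such that
\begin{equation}\label{dec}
Q_k=\curl\zeta_k+m_k,\qquad\zeta_k=\zeta+\sum_{i<k}\nu_i .
\end{equation}
The function $Q_k$ will be computed from $\curl\zeta$ modulo $1$. The charges $m_k$ are the vortices not yet removed. To start, let $Q_0\in(-\frac12,\frac12)$ be congruent to $\curl\zeta$ modulo $1$, and let $m_0=Q_0-\curl\zeta$.

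At step $k$, write $r=r_k$ and $D=r^{1.3}$. Let $\phi(x)$ be $1$ for $|x|\le r^{1.2}$, $0$ for $|x|\ge D$, and affine in $\log|x|$ in between. Then
\begin{equation}\label{cutoff}
\sup|\nabla\phi|\le Cr^{-1.2},\qquad\|\nabla\phi\|^2\le C/\log r .
\end{equation}
Put $\Theta(y)=\sum_z\phi(z-y)Q_k(z)$. A face $y$ is \emph{selected} if it is the lexicographically first maximizer of $|\Theta|$ in $B(y,3D)$. Distinct selected faces are at distance more than $3D$. If $y$ is selected and $|\Theta(y)|\le2r^{0.1}$, let $\hat m(y)$ be the integer nearest to $\Theta(y)$, with ties resolved towards zero. Otherwise let $\hat m(y)=0$. Set
\[
Q_{k+1}=Q_k-\hat m,\qquad u=m_k-\hat m .
\]
Now move each charge $u(y)$, along a fixed shortest dual path, to the lexicographically first face of $B(y,3D)$ in the support of $u$. Let $m_{k+1}$ be the resulting charges. The moves define an integer form $\nu_k$ with $u=m_{k+1}+\curl\nu_k$, so \eqref{dec} is preserved.

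By induction, $Q_k(x)$ and $m_k(x)$ are bounded odd functions of the values of $\zeta$ within distance $r_k$ of $x$. The same holds for $\nu_k(e)$, with $r_{k+1}$ in place of $r_k$. In particular all these variables are centered.

\subsection{The estimates}
Let $s=200$, and define
\[
W_k(x)=\sum_{y\in B(x,r_k)}|m_k(y)|,\qquad V_k(x)=\sum_{e\subset B(x,r_{k+1})}|\nu_k(e)| .
\]

\begin{lemma}\label{induct}
For all $k$ and $x$,
\begin{gather}
P(W_k(x)\ne0)\le r_k^{-10},\qquad EW_k(x)^s\le r_k^3,\label{W}\\
EV_k(x)^2\le r_k^{-6},\qquad EV_k(x)^s\le r_{k+1}^{s+3}.\label{V}
\end{gather}
\end{lemma}

\begin{proof}
We have $|m_0|\le3$, and $m_0$ vanishes at a face unless one of its edges has $|\zeta_e|\ge1/8$. Thus \eqref{W} holds for $k=0$ if $\e_0$ is small. Assume \eqref{W} at level $k$ and \eqref{V} at all lower levels. We prove \eqref{V} at level $k$ and \eqref{W} at level $k+1$. Write $r'=r_{k+1}=100D$ and $B=B(x,3r')$.

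\smallskip
\emph{Step 1: the noise in $\Theta$.} With $j=\nabla^\perp\phi(\cdot-y)$, the decomposition \eqref{dec} gives
\[
\Delta(y):=\Theta(y)-\sum_z\phi(z-y)m_k(z)=\langle\zeta,j\rangle+\sum_{i<k}\langle\nu_i,j\rangle .
\]
For independent centered variables, the Fuk--Nagaev inequality \cite{Na} reads
\[
P\Big(\Big|\sum_lX_l\Big|>t\Big)\le2\exp\Big(-\frac{ct^2}{\sum_lEX_l^2}\Big)+Ct^{-s}\sum_lE|X_l|^s .
\]
Split $\langle\nu_i,j\rangle$ into sums $X_l$ over blocks of side about $r_{i+1}\le r$. These fall into a bounded number of independent families. By \eqref{V} and \eqref{cutoff},
\[
\sum_lEX_l^2\le r_i^{-6}\|j\|^2\le\frac{Cr_i^{-6}}{\log r},\qquad
\sum_lE|X_l|^s\le Cr^{2.6}\,r^{s+3}\,r^{-1.2s}\le Cr^{-34}.
\]
It follows that
\[
P\big(|\langle\nu_i,j\rangle|>2^{-i}/40\big)\le C\exp(-c4^{-i}r_i^6\log r)+C2^{is}r^{-34}.
\]
In the same way, since $E\zeta_e^2\le2\e_0$, we get $P(|\langle\zeta,j\rangle|>1/20)\le Cr^{-c/\e_0}+Cr^{-34}$. As $2^k\le(\log r)^C$, these bounds add up to $P(|\Delta(y)|>1/10)\le r^{-30}$. Let $\mathcal A$ be the event that $|\Delta|\le1/10$ on $B$. Then $P(\mathcal A^c)\le r^{-27}$.

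\smallskip
\emph{Step 2: moments.} Let $W=\sum_B|m_k|$. It is at most a sum of $Cr^{0.6}$ variables $W_k(x_l)$, which again fall into a bounded number of independent families. By \eqref{W} and H\"older's inequality, each has mean at most $r^{-9}$. Rosenthal's inequality for nonnegative variables gives
\[
P(W\ne0)\le Cr^{-9.4},\qquad EW^s\le Cr^{3.6}.
\]
The box $B(x,2r')$ contains at most $C$ selected faces. At each of them, $|\hat m|\le W$ on $\mathcal A$, and $|\hat m|\le3r^{0.1}$ always. Hence $U=\sum_{B(x,2r')}|u|$ is at most $CW+Cr^{0.1}\mathbf 1_{\mathcal A^c}$, and it satisfies the same two bounds as $W$. By H\"older's inequality, $EU^2\le Cr^{-9}$. Since $W_{k+1}(x)\le U$ and $V_k(x)\le Cr'U$, we obtain \eqref{V} at level $k$ and the moment bound in \eqref{W} at level $k+1$.

\smallskip
\emph{Step 3: an isolated group of charges is removed.} Suppose that $\mathcal A$ holds, that $W\le r^{0.1}$, and that the support of $m_k$ in $B$ has diameter at most $7r$. The probability that one of these conditions fails is at most
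\[
r^{-27}+Cr^{3.6-20}+Cr^{1.2-20}\le(r')^{-10}.
\]
It remains to check that they imply $W_{k+1}(x)=0$.

If $m_k$ vanishes on $B(x,2r')$, then $u$ vanishes on $B(x,2r'-D)$, and we are done. Otherwise pick $y_0\in B(x,2r')$ in the support of $m_k$, and let $\mu=\sum_Bm_k$. By \eqref{cutoff},
\[
|\Theta(y)-\mu\,\phi(y_0-y)|\le\tfrac1{10}+Cr^{0.1}\,r\,r^{-1.2}\le\tfrac15,\qquad y\in B':=B(x,3r'-D).
\]
If $\mu=0$, then $\hat m=0$ on $B'$. If $\mu\ne0$, then $|\Theta|\le1/5$ on $B'\setminus B(y_0,D)$, while $|\Theta(y_0)|\ge|\mu|-1/5$. So exactly one face $y_1\in B(y_0,D)$ is selected, and $|\Theta(y_1)-\mu|\le1/5$. Thus $\hat m=\mu\mathbf 1_{y_1}$ on $B'$. In both cases, the restriction of $u$ to $B'$ has total charge zero and is supported in $B(y_0,D)$. All these charges move to the same face, where they cancel.
\end{proof}

\subsection{Proof of Proposition \ref{multi}}
Choose $k$ with $r_k\le N/4<r_{k+1}$. By \eqref{W}, $m_k$ vanishes on $B(0,6N)$ except with probability $CN^2r_k^{-10}$, which tends to zero as $N\to\infty$. By (iv) and locality, $\zeta_k$ vanishes on $B(a,N/2)$ and $B(b,N/2)$.

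Take a unit flow $j$ from $a$ to $b$, supported in $B(0,6N)$, with $|j|\le C/N$ outside these two smaller boxes. The form $\gamma-j$ is divergence-free, so $\gamma-j=\nabla^\perp h$ with $h$ supported in $B(0,6N)$. Define $F=\langle Q_k,h\rangle$. When $m_k$ vanishes on $B(0,6N)$, \eqref{dec} gives
\[
\langle\zeta,\gamma\rangle-F\equiv\langle\zeta_k,\gamma\rangle-\langle\zeta_k,\nabla^\perp h\rangle=\langle\zeta_k,j\rangle\pmod1 .
\]
Only the part of $j$ outside the two smaller boxes contributes, and this part has bounded norm. The block decomposition of Step 1 shows that $\|\langle\zeta_k,j\rangle\|_2\le C(\sqrt{\e_0}+\sum_ir_i^{-3})$. This is as small as we wish, by the choice of $r_0$ and $\e_0$. \qed

\section{The low temperature bound}\label{low}

\subsection{Good edges}
Let $\ell=KL$, where $K$ is a large power of two. For $z\in\bbZ^2$ consider the two parallelograms
\[
\ell z+[-2\ell,2\ell]\times[-\ell/4,\ell/4],\qquad \ell z+[-\ell/4,\ell/4]\times[-2\ell,2\ell].
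\]
Suppose that $\omega_p$ crosses both in the long direction. In each of them choose, by a fixed rule, a crossing with the fewest added sites. Let $\Gamma_z$ be the union of the two crossings, and let $x_z$ be a vertex common to both. If one of the crossings is missing, set $x_z=\ell z$.

Let $e=zz'$ be an edge of the square lattice for which $\Gamma_z$ and $\Gamma_{z'}$ exist. By planarity they intersect. Let $H_e$ be the union of $\Gamma_z$, $\Gamma_{z'}$ and all clusters of $\omega\cap B(\ell z,4\ell)$ that meet them. This is a connected subgraph of $\omega_p$. Call $e$ \emph{good} if $H_e$ exists and $M(H_e)\le K'\sqrt{q_L}$.

\begin{lemma}\label{good}
There are $K,K'$, independent of $p$, such that each edge is good with probability at least $1-\e_0/2$.
\end{lemma}

\begin{proof}
By (P3), we can fix $K$ such that the four crossings exist with probability at least $1-\e_0/6$. By Lemma \ref{few}, outside a further event of probability $\e_0/6$, they contain a bounded number of added sites. Then $H_e$ consists of a bounded number of critical clusters and a bounded number of other edges. By Lemma \ref{gff}, outside a third event of probability $\e_0/6$, the free field has expected oscillation at most $C\sqrt{q_{4\ell}}$ on the vertices of $H_e$. The Brownian bridges add at most $C\sqrt{\log\ell}$. By Lemmas \ref{tight} and \ref{growth}, both terms are at most a constant times $\sqrt{q_L}$.
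\end{proof}

\subsection{Proof of Proposition \ref{lowT}}
Give coupling $\beta$ to the edges of $\omega_p$, and coupling zero to the other edges of the triangular lattice. For each edge $e=zz'$ of the square lattice, add an auxiliary edge $\hat e$ from $x_z$ to $x_{z'}$ with coupling zero. Given the environment, let $\xi$ be the corresponding noise.

Take $N$ large and $a,b,\gamma$ as in Section \ref{vortices}. Restrict the graph to $B(0,20N\ell)$, and contract each of $B(\ell a,\ell(N+1))$ and $B(\ell b,\ell(N+1))$ to a single vertex, keeping the loops. Call the resulting graph $H$, and the two contracted vertices $\bar a,\bar b$.

We now define a form $\zeta$ on the square lattice. Let $U$ be an independent form with independent values, uniform on $[-\e_0/2,\e_0/2]$. On the edges of $B(a,N)$ and $B(b,N)$, put $\zeta_e=0$. On the other edges define $\zeta_e\in[-\frac12,\frac12]$, modulo $1$, by
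\[
\zeta_e\equiv U_e+\begin{cases}\langle\xi-\hat\xi^{\,e},\gamma_e\rangle&\text{if $e$ is good},\\ \xi_{\hat e}&\text{otherwise}.\end{cases}
\]
Here $\hat\xi^{\,e}$ is given by the closest vector rule in $H_e$, and $\gamma_e$ is a path in $H_e$ from $x_z$ to $x_{z'}$.

Assumption (i) of Proposition \ref{multi} holds because $\zeta$ is odd in $(\xi,U)$ and $U$ has a density. Assumption (ii) holds because $\zeta_e$ uses only the environment and the noise in $B(\ell z,4\ell)$. Assumption (iv) is clear. By Lemma \ref{good} and Proposition \ref{local},
\[
P(|\zeta_e|>\e_0)\le\frac{\e_0}2+\frac{CK'}{\e_0}\sqrt{q_L/\beta}.
\]
So (iii) holds as soon as $\beta\ge Cq_L$, with $C$ large.

For every edge $e$ in $B(0,8N)$, the difference $\zeta_e-\xi_{\hat e}$ modulo $1$ is determined by the environment, $U$ and the holonomies of $\xi$ in $H$. Indeed, $\gamma_e$ followed by the reverse of $\hat e$ is a closed path, and in the contracted boxes $\hat e$ is itself a loop. The same data therefore determine $\curl\zeta$ modulo $1$ in $B(0,7N)$, and hence the function $F$ of Proposition \ref{multi}. Apply Lemma \ref{nishi} to the path of auxiliary edges along $\gamma$, with the estimator $F-\sum_{e\in\gamma}(\zeta_e-\xi_{\hat e})$, and average over the environment. We obtain
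\[
\bbE\,G_H(\bar a,\bar b)\ge1/2 .
\]

The auxiliary edges do not affect $G_H$, and we now discard them. Let $n=N\ell/2$. For $y\in\partial B(0,2N\ell)$, the box $B(y,n)$ avoids both contracted sets. Apply \eqref{LR} first in $B(0,2N\ell)$ and then in each $B(y,n)$. This gives
\[
\frac12\le\sum_{y\in\partial B(0,2N\ell)}\ \sum_{y'\in\partial B(y,n)}\bbE\,G(y,y')\le Cn^2g(n).
\]
Since $N$ is arbitrarily large, $g$ does not decay exponentially. Hence $\beta_c(p)\le Cq_L$. \qed

\appendix

\section{Two estimates on pivotal sites}

Both estimates follow standard lines, and we include the proofs for completeness. We set $\pi(0)=1$.

\begin{lemma}\label{pivmom}
For $r\le L$ and every integer $s\ge1$,
\[
\Big\|\sum_{v\in B(0,64r)}\mathbf 1_{\cW_v(r)}\Big\|_s\le C_sr^2\pi(r).
\]
\end{lemma}

\begin{proof}
Given $v_1,\dots,v_s$, let $d_i=\min\{r,\min_{j<i}|v_i-v_j|\}$. From $[1,r]$ remove all scales within a factor $100$ of $r$ or of some distance $|v_i-v_j|$. At most $C_s$ intervals $[t,t']$ remain. For each of them, the points split into groups of diameter at most $t/100$, at mutual distance at least $100t'$. The first index of each group is characterized by $d_i>t'$. Take the annulus with radii $t,t'$ around each such $v_i$. All these annuli, over all the intervals, are disjoint. By independence, (P3) and (P2),
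\[
\bbP\Big(\bigcap_i\cW_{v_i}(r)\Big)\le C_s\prod_i\pi(d_i).
\]
Sum over $v_s,v_{s-1},\dots,v_1$, in this order. By (P2), each sum contributes at most $C_sr^2\pi(r)$.
\end{proof}

\begin{lemma}\label{few}
Let $\ell=KL$, and consider one of the parallelograms of Section \ref{low}. Let $\mathcal N$ be the least number of added sites on a long crossing in $\omega_p$, with $\mathcal N=0$ if there is no crossing. Then $\bbE\,\mathcal N\le C_K$.
\end{lemma}

\begin{proof}
Let $\omega'$ be $\omega$ together with the added sites of an optimal crossing. By minimality, each of these sites $v$ is pivotal for the crossing in $\omega'$. Let $d-1$ be the distance from $v$ to the boundary of the parallelogram. Then $\omega'$ has four alternating arms from $v$ to distance $d-1$. Moreover, one arm is closed in $\omega'$, hence in $\omega$, and continues to distance $\ell/4$ inside the parallelogram. The part of this arm beyond distance $2d$ is a half plane arm, in a region disjoint from $B(v,d)$.

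By (P2) and (P3), the probability that $v$ is added and has these arms is at most $C_K(2p-1)\pi(d)(d/\ell)^{0.3}$. There are at most $C\ell$ sites for each value of $d$. Therefore
\[
\bbE\,\mathcal N\le C_K(2p-1)\,\ell\,\pi(\ell)\sum_{d=1}^{\ell}(\ell/d)^{0.96}\le C_K(2p-1)\,\ell^2\pi(\ell)\le C_K. \qedhere
\]
\end{proof}

\end{document}
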